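\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\dtop}{d_{\mathrm{top}}}
\newcommand{\smax}{\widehat{\sigma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The topological cobordism distance between torus knots is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is NP-hard to compute the least genus of a locally flat cobordism between two torus knots $T(p,q)$ and $T(r,s)$, where the four parameters are written in binary. Unless $\mathrm P=\mathrm{NP}$, this distance therefore has no formula that can be evaluated in polynomial time. The same construction shows that the Heegaard Floer $d$-invariant of $+1$-surgery is NP-hard to compute for the sum, and for the difference, of two torus knots.
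\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In \cite{KM}, Kronheimer and Mrowka prove that the smooth four-genus of the torus knot $T(p,q)$ is $(p-1)(q-1)/2$. The relative problem is to find the \emph{cobordism distance} between two torus knots $K$ and $L$. This is the least genus of a connected oriented surface in $S^3\times[0,1]$ joining them or, equivalently, the four-genus of $K\#-L$, where $-L$ is the reversed mirror image of $L$. Smooth cobordisms between torus knots have been studied by Baader \cite{Baader}, Feller \cite{Feller}, Bodn\'ar, Celoria and Golla \cite{BCG}, Livingston and Van Cott \cite{LVC}, and Feller and Park \cite{FP}. Their results give estimates, and exact values for special families.

We will be concerned with locally flat surfaces, and write $\dtop(K,L)$ for the corresponding distance. Earlier work here has concentrated on the distance to the unknot \cite{BFLL}, which Baader, Banfield and Lewark \cite{BBL} determine for three-stranded torus knots. In those cases it agrees with the lower bound from the Levine--Tristram signatures, and for a single torus knot this bound satisfies a recursion resembling the Euclidean algorithm \cite{Banfield}. One would like an answer of this kind for all pairs.

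\begin{question}
\label{question}
Is there a formula or recursion for $\dtop(T(p,q),T(r,s))$ which can be evaluated in time polynomial in $\log(pqrs)$?
\end{question}

This allows for the usual ingredients of formulas for torus knots, such as integer parts, continued fractions, Dedekind sums and counts of lattice points in triangles. Our main theorem says that the answer is no, unless $\mathrm P=\mathrm{NP}$. All integers in the input of a problem are written in binary.

\begin{theorem}
\label{main}
Given coprime pairs $(p,q)$ and $(r,s)$ of positive integers and an integer $N$, it is NP-hard to decide whether
\[\dtop\big(T(p,q),T(r,s)\big)\geq N.\]
This remains true if $s=r+1$.
\end{theorem}

The proof goes through signatures. For a knot $J$, let $\sigma_J(x)$ be its Levine--Tristram signature at $e^{2\pi ix}$, and let $\smax(J)$ be the maximum of $|\sigma_J(x)|$ over irrational $x\in(0,1)$.

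\begin{theorem}
\label{sig}
It is NP-complete to decide whether $\smax\big(T(p,q)\#-T(r,s)\big)\geq N$.
\end{theorem}

Our reduction tolerates a large additive error. So, to deduce Theorem \ref{main}, it is enough to know that the signature bound is sharp up to a constant, which we prove in Proposition \ref{gap}.

A second application concerns the concordance invariant $d(S^3_1(J))=-2V_0(J)$; see \cite{Peters,NiWu}. Borodzik and N\'emethi \cite{BN} give a closed formula for it, in terms of Dedekind sums, when $J$ is a torus knot. For the sum or difference of two torus knots, it can be computed using work of Borodzik and Livingston \cite{BL} and Krcatovich \cite{Krcatovich}, as a minimum or maximum of exponentially many terms. The next theorem shows that this optimization cannot be avoided.

\begin{theorem}
\label{floer}
Each of the following is NP-complete to decide:
\[V_0\big(T(p,q)\#T(r,s)\big)\leq N,\qquad V_0\big(T(p,q)\#-T(r,s)\big)\geq N.\]
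\end{theorem}

The closest earlier hardness results concern lattice points. Eisenbrand and H\"ahnle \cite{EH} show that it is NP-hard to minimize the number of lattice points in a translate of a polygon. They use the connection with simultaneous Diophantine approximation, whose hardness goes back to Lagarias \cite{Lagarias}. Their polygons have many sides; Nguyen and Pak \cite{NP2} obtain a bounded number of vertices in higher dimensions. The idea of storing a hard problem in a single continued fraction is also due to Nguyen and Pak \cite{NP1}. For links given by diagrams, the four-ball Euler characteristic was shown to be NP-hard in \cite{MRST}.\\

\noindent{\bf Organization.} Section \ref{prelim} contains an estimate for sums along a rotation of the circle, and two lemmas on Hermitian forms. In Section \ref{distance}, we describe the signatures of torus knots and compare them with the cobordism distance. In Section \ref{applications}, we encode a graph in a continued fraction and prove the three theorems.

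\section{Algebraic preliminaries}
\label{prelim}

All constants implied by the notation $O(\cdot)$ are absolute. For $y\in\R$, let $\{y\}$ be the fractional part of $y$ and $\|y\|$ its distance to $\Z$. We set
\[\psi(y)=\{y\}-\tfrac12,\qquad \beta(y)=\{y\}(1-\{y\}).\]
The function $\beta$ is even and $1$-Lipschitz. Away from $\Z$, the function $\psi$ is odd and $\beta'=-2\psi$. For coprime integers $P$ and $Q>0$, we have the elementary identities
\begin{equation}
\label{identities}
\sum_{v=0}^{Q-1}\psi\Big(y+\frac{vP}{Q}\Big)=\psi(Qy),\qquad \beta(y)-\beta\big(y+\tfrac12\big)=\|y\|-\tfrac14 .
\end{equation}

Let $\alpha=[0;a_1,\ldots,a_\ell]$ be a finite continued fraction with $a_1\geq2$. Write $P_k/Q_k$ for its convergents, so that $P_0=0$, $Q_0=1$ and $Q_{k+1}=a_{k+1}Q_k+Q_{k-1}$, and put $\theta_k=Q_k\alpha-P_k$. Recall that, for $0\leq k<\ell$, the number $\theta_k$ has sign $(-1)^k$, and
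\begin{gather*}
|\theta_k|\leq\frac1{Q_{k+1}},\qquad a_{k+1}\leq\frac1{Q_k|\theta_k|}\leq a_{k+1}+2,\\
a_{k+1}|\theta_k|=|\theta_{k-1}|-|\theta_{k+1}|.
\end{gather*}
We associate to $\alpha$ the function
\[\Phi(y)=-\sum_{k=0}^{\ell-1}\frac{\beta(Q_ky)}{2Q_k\theta_k}.\]
The following estimate is proved by the classical method of Ostrowski \cite{Ostrowski}. What matters for us is that its error does not depend on the size of the $a_k$.

\begin{lemma}
\label{rotation}
For every $y\in\R$ and every integer $0\leq m\leq Q_\ell$,
\[\sum_{i=0}^{m-1}\psi(y+i\alpha)=\Phi(y+m\alpha)-\Phi(y)+O(\ell).\]
\end{lemma}

\begin{proof}[\sc Proof]
The greedy algorithm writes $m=\sum_{k<\ell}b_kQ_k$, where $0\leq b_k\leq a_{k+1}$ and $m_k:=\sum_{j<k}b_jQ_j<Q_k$. Let $y_k=y+\alpha\sum_{j>k}b_jQ_j$. The sum then splits into blocks
\[S_k=\sum_{0\leq i<b_kQ_k}\psi(y_k+i\alpha),\qquad 0\leq k<\ell.\]
Fix $k$, and drop the subscript from $b,P,Q$ and $\theta$. For $0\leq v<Q$, consider the function $G_v(\tau)=\psi(y_k+vP/Q+\tau\theta)$ on $[0,b]$. The term of $S_k$ with $i=uQ+v$ is $G_v(u+v/Q)$. So $S_k$ differs from $\sum_v\int_0^bG_v$ by at most the sum of the total variations of the $G_v$.

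Since $Qb|\theta|\leq1$, there are at most two $\tau\in[0,b]$ with $Q(y_k+\tau\theta)\in\Z$. Each gives a jump of just one $G_v$, and there are no other jumps. The variations thus add up to at most $3$. By \eqref{identities}, $\sum_vG_v(\tau)=\psi(Qy_k+Q\tau\theta)$, and integrating gives
\[S_k=-\frac{\beta(Q_ky_{k-1})-\beta(Q_ky_k)}{2Q_k\theta_k}+O(1).\]
Modulo $1$, we have
\[Q_ky_k\equiv Q_ky+Q_k\sum_{j>k}b_j\theta_j,\qquad Q_ky_{k-1}\equiv Q_k(y+m\alpha)-m_k\theta_k.\]
Here $\sum_{j>k}b_j|\theta_j|\leq\sum_{j>k}(|\theta_{j-1}|-|\theta_{j+1}|)\leq2|\theta_k|$ and $m_k<Q_k$. As $\beta$ is $1$-Lipschitz, we may replace $y_k$ by $y$, and $y_{k-1}$ by $y+m\alpha$, at a further cost of $O(1)$. Summing over $k$ gives the result.
\end{proof}

We turn to Hermitian forms over $\Lambda=\Z[t^{\pm1}]$ and over $\Q(t)$, with the involution $\bar t=t^{-1}$. Forms will be linear in the first variable. The fixed field of the involution is $F=\Q(u)$, where $u=t+t^{-1}$, and $\Q(t)=F(\sqrt\delta)$ for $\delta=u^2-4$.

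Let $F'=F(\sqrt{-1})$, and let $I^n$ denote the $n$th power of the fundamental ideal of the Witt ring. We will use the following results. The first three belong to the general theory of quadratic forms, for which we refer to \cite{EKM}.
\begin{enumerate}
\item[(i)] A quadratic form over $F$ with signature zero at every ordering is torsion in the Witt ring.
\item[(ii)] Since $F'$ has cohomological $2$-dimension three, $I^4F'=0$, and consequently $I^4F$ is torsion-free. Further, $I^3F'\cong H^3(F',\Z/2)$, with three-fold Pfister forms corresponding to symbols.
\item[(iii)] An element of $I^3F$ which is killed by $2$ is the Scharlau transfer of an element of $I^3F'$. The transfer doubles dimensions.
\item[(iv)] (Suresh \cite{Suresh}) For the function field of a curve over a totally imaginary number field, and so for $F'$, every class in $H^3(\,\cdot\,,\Z/2)$ is a symbol.
\end{enumerate}

\begin{lemma}
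\label{witt}
Let $h$ be a nonsingular Hermitian form over $\Q(t)$ whose signature vanishes at all but finitely many points of the unit circle. Then $h$ is Witt equivalent to a form of rank at most $10$.
\end{lemma}

\begin{proof}[\sc Proof]
The rank of $h$ is even, and we diagonalize $h=\langle e_1,\ldots,e_{2k}\rangle$ with $e_i\in F$. Consider an ordering of $F$ in which $\delta<0$. The signs of the $e_i$ in this ordering are their signs on some open subinterval of $-2<u<2$. Exactly $k$ of them are therefore negative, and $e=(-1)^ke_1\cdots e_{2k}$ is positive.

Let $h'=h\perp\langle-1,e\rangle$. The quadratic form $x\mapsto h'(x,x)$ over $F$ is
\[\Theta=\langle1,-\delta\rangle\otimes\langle e_1,\ldots,e_{2k},-1,e\rangle.\]
The second factor has even rank and trivial signed discriminant, so $\Theta\in I^3F$. At every ordering, one of the two factors has signature zero. By (i) and (ii), $2\Theta=0$. By (ii), (iii) and (iv), $\Theta$ is then Witt equivalent to the transfer of a three-fold Pfister form, which has dimension $16$.

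Passing from Hermitian to quadratic forms in this way doubles the rank, and preserves both anisotropic and hyperbolic forms. So the anisotropic part of $h'$ has rank at most $8$, and that of $h$ has rank at most $10$.
\end{proof}

The next lemma passes from $\Q(t)$ to $\Lambda$. It relies on the basic element theorem of Eisenbud and Evans \cite[Theorem A]{EE}, in the following form. Let $M'\subset M$ be finitely generated $\Lambda$-modules, and write $k(\mf p)$ for the residue field of a prime $\mf p$. Suppose that, for every $\mf p$, the image of $M'$ spans a subspace of $M\otimes k(\mf p)$ of dimension greater than $\dim\Lambda/\mf p$. Then some element of $M'$ is nonzero in every $M\otimes k(\mf p)$.

We call a Hermitian form $h$ \emph{even} if $h(x,y)=B(x,y)+\overline{B(y,x)}$ for a sesquilinear form $B$.

\begin{lemma}
\label{split}
Let $h$ be an even Hermitian form on $H=\Lambda^n$, whose matrix has corank at most $c$ modulo every maximal ideal. Suppose that $H\otimes\Q(t)$ has a totally isotropic subspace $V$ of dimension $c+4$. Then there is a $v\in H$ with $h(v,v)=0$ and $h(v,H)=\Lambda$.
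\end{lemma}

\begin{proof}[\sc Proof]
Let $X=H\cap V$. The module $H/X$ is torsion-free and $\Lambda$ is regular of dimension two, so $H/X$ is locally free outside a finite set $\Sigma$ of maximal ideals. We enlarge $\Sigma$ to be nonempty and invariant under the involution, and let $\mf a$ be the intersection of its members. The idea is to construct a vector which is isotropic to high order at $\Sigma$, and then correct it by an element of $X$.

We first make a general position claim.
\begin{itemize}
\item[$(*)$] Let $X_0\subset H$ be, at each prime outside $\Sigma$, locally a direct summand of rank at least $c+3$, and let $y_0\in H$. Then there is a $y\in\lambda y_0+\mf aH$, with $\lambda$ invertible modulo $\mf a$, such that no prime outside $\Sigma$ contains the ideal $h(y,X_0)$.
\end{itemize}
To see this, choose generators $x_1,\ldots,x_k$ of $\mf aX_0$, and set $\eta(y)=(h(y,x_i))_i\in\mf a\Lambda^k$. Let
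\[M=\Lambda^k\oplus\Lambda/\mf a,\qquad M'=\{(\eta(\lambda y_0+y'),\lambda)\mid\lambda\in\Lambda,\ y'\in\mf aH\}.\]
At a prime in $\Sigma$, the image of $M'$ is nonzero. At any other prime it spans at least three dimensions, since the corank of $h$ is at most $c$ there too. The theorem of Eisenbud and Evans provides an element $(\eta(y),\lambda)$ which vanishes at no prime. Its first component vanishes on $\Sigma$, and its second vanishes off $\Sigma$. This proves $(*)$.

Put $\nu(x)=B(x,x)$ and $\Lambda^-=\{\lambda-\bar\lambda\mid\lambda\in\Lambda\}$. We next find a $z_0\in H$ with
\begin{equation}
\label{local}
\nu(z_0)\in\mf a+\Lambda^-,\qquad h(z_0,H)+\mf a=\Lambda.
\end{equation}
By the Chinese remainder theorem, we can treat each orbit $\{\mf m,\bar{\mf m}\}\subset\Sigma$ separately. If $\mf m=\bar{\mf m}$, then $\Lambda/(\mf m+\Lambda^-)$ is one-dimensional over the fixed field of $\Lambda/\mf m$, and $\nu$ induces a quadratic form over that finite field. A complement to the radical of $h$ in $H/\mf mH$ has dimension at least four, so it contains a nontrivial zero of this form by the Chevalley--Warning theorem. If $\mf m\neq\bar{\mf m}$, the first condition in \eqref{local} reads $h(z_0,z_0)\in\mf m$. Modulo $\mf m$, the form $h$ is a pairing of rank at least four between $H/\mf mH$ and $H/\bar{\mf m}H$. We take the two components of $z_0$ to be orthogonal and outside the two kernels of this pairing.

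Applying $(*)$ to $X$ and $z_0$ gives a vector $z$ which still satisfies \eqref{local}. In particular, $h(z,z)=e+\bar e$ for some $e\in\mf a$. Outside $\Sigma$, the module
\[X'=\{x\in X\mid h(z,x)=0\}\]
is locally a direct summand of $H$ of rank $c+3$. Choose $w_0$ with $h(z,w_0)\equiv1\bmod\mf a$, and apply $(*)$ to $X'$ and $w_0$. We obtain a vector $w$ such that $h(z,w)$ is invertible modulo $\mf a$, and $h(w,X')\supset\mf a^j$ for some $j\geq 1$.

The self-map $\lambda\mapsto-h(z,w)^{-1}(\nu(w)+\lambda\bar\lambda e)$ of $\Lambda/\mf a^j$ is an $\mf a$-adic contraction, so it has a fixed point. That is, there is a $\lambda\in\Lambda$ with
\[\gamma:=\nu(w)+\lambda h(z,w)+\lambda\bar\lambda e\in\mf a^j.\]
Note that $h(w+\lambda z,w+\lambda z)=\gamma+\bar\gamma$. Choose $x\in X'$ with $h(w,x)=-\gamma$, and let $v=w+\lambda z+x$. Then $h(v,v)=0$. Finally, $h(v,H)$ contains $h(v,X')=h(w,X')\supset\mf a^j$. It also contains $h(v,z)$, which is congruent to $h(w,z)$ and hence invertible modulo $\mf a$. So $h(v,H)=\Lambda$.
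\end{proof}

\section{Estimating the cobordism distance}
\label{distance}

We abbreviate $\sigma_{T(p,q)}$ to $\sigma_{p,q}$. Suppose that $x\in(0,1)$ and $pqx\notin\Z$. Consider the numbers $i/p+j/q$ with $0<i<p$ and $0<j<q$. By \cite{Litherland}, $\sigma_{p,q}(x)$ is the number of these lying outside $(x,x+1)$, minus the number lying inside. They are distinct modulo $1$ and correspond to the roots of the Alexander polynomial. So these roots are simple, and $\sigma_{p,q}$ jumps by $\pm2$ at each of them. Counting the values of $j$ for each $i$, we get
\begin{equation}
\label{floorsum}
\sigma_{p,q}(x)=2\sum_{i=1}^{p-1}\Big\lfloor q\Big|x-\frac ip\Big|\Big\rfloor-(p-1)(q-1).
\end{equation}

\begin{lemma}
\label{sigformula}
If $q\leq2p$ and $x\in(0,1)$ is irrational, then
\[\sigma_{p,q}(x)=-2pq\,x(1-x)+4\sum_{0\leq i<px}\psi\Big(\frac{iq}p-qx\Big)+O(1).\]
\end{lemma}

\begin{proof}[\sc Proof]
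Summing two arithmetic progressions gives
\[\sum_{i=1}^{p-1}\Big|x-\frac ip\Big|=\frac{p-1}2-px(1-x)+\frac{\beta(px)}p.\]
Since $\lfloor y\rfloor=y-\frac12-\psi(y)$, equation \eqref{floorsum} becomes
\[\sigma_{p,q}(x)=-2pq\,x(1-x)+\frac{2q}p\beta(px)-2\sum_{i=1}^{p-1}\psi\Big(q\Big|x-\frac ip\Big|\Big).\]
The $i$th term of the last sum is $-\psi(iq/p-qx)$ if $i<px$, and $\psi(iq/p-qx)$ otherwise. The sum of $\psi(iq/p-qx)$ over all $0\leq i<p$ is bounded, by \eqref{identities}, and the lemma follows.
\end{proof}

\noindent{\bf Example 1.} Consider $T(Z-1,Z)$, where $Z\geq3$. We can use Lemma \ref{rotation} with $\alpha=1/(Z-1)$, for which $\Phi=-(Z-1)\beta/2$. Writing $\phi=\{Zx\}$, we find
\[\sigma_{Z-1,Z}(x)=-2Z(Z-1)x(1-x)+2Z\big(\beta(\phi)-\beta(\phi-x)\big)+O(1).\]
Let $\pi_Z(x)=\min\{(1-x)\phi,\ x(1-\phi)\}$. Expanding both sides, for $\phi\geq x$ and for $\phi\leq x$, shows that $\beta(\phi-x)=\beta(\phi)+\beta(x)-2\pi_Z(x)$. Therefore
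\begin{equation}
\label{comb}
\sigma_{Z-1,Z}(x)=-2Z^2x(1-x)+4Z\pi_Z(x)+O(1).
\end{equation}
Note that $0\leq\pi_Z(x)\leq x(1-x)$, that $\pi_Z$ is continuous and vanishes at the multiples of $1/Z$, and that $4\pi_Z(x)\geq\|Zx\|$ for $\frac14\leq x\leq\frac34$.\\

To obtain surfaces, we use a theorem of Feller and Lewark \cite[Theorem 1.1]{FL}. It says that a knot $J$ bounds a locally flat surface of genus $g$ in $B^4$, whose complement has infinite cyclic fundamental group, if and only if its Blanchfield pairing is presented by a Hermitian $2g\times2g$ matrix $A(t)$ over $\Lambda$ for which $A(1)$ has signature zero. For such a matrix, the signature of $A(e^{2\pi ix})$ is $\sigma_J(x)$ for irrational $x$, with the appropriate sign convention for the pairing \cite[Section 3]{BF}.

\begin{prop}
\label{gap}
If $K$ and $L$ are positive torus knots, then
\[\tfrac12\smax(K\#-L)\leq\dtop(K,L)\leq\tfrac12\smax(K\#-L)+14.\]
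\end{prop}

\begin{proof}[\sc Proof]
The first inequality is the usual signature bound; see \cite{Powell} for the locally flat case. For the second, put $J=K\#-L$ and $S=\smax(J)$. Let $A$ be a matrix as above, of the least possible size $2g$. One exists, because a Seifert surface can be pushed into $B^4$. We have $\dtop(K,L)\leq g$, so we need to show that $2g\leq S+28$.

We begin over $\Q(t)$, regarding signatures as functions of $u\in(-2,2)$ and ignoring finitely many points. Write the symmetrized Alexander polynomial of $K$ as a polynomial in $u$. By changing its sign, and inserting rational roots between consecutive roots where needed, we obtain $f_K\in\Q[u]$ such that $\operatorname{sgn}f_K$ and $\sigma_K$ have the same jump at each original root. Define $f_L$ in the same way. Then
\[\sigma_J-\operatorname{sgn}f_K+\operatorname{sgn}f_L\]
is a step function with even values, bounded by $S+2$, which jumps only at rational points. It is therefore a sum of $S+2$ step functions with values $\pm1$ and rational jump points, each of which is the sign of a polynomial in $\Q[u]$. This gives a diagonal Hermitian form $A_0$ of rank $S+4$ with the same signature function as $A$. Applying Lemma \ref{witt} to $A\perp-A_0$, we see that the anisotropic part of $A$ has rank at most $S+14$.

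Suppose now that $2g>S+28$. Then $A$ has a totally isotropic subspace of dimension $8$ over $\Q(t)$. Torus knots have cyclic Alexander modules, so the cokernel of $A$ has two generators, and $A$ has corank at most $2$ modulo every maximal ideal.

An element of $\Lambda$ fixed by the involution has the form $\lambda+\bar\lambda$ exactly when its value at $t=1$ is even. As $x\mapsto x^TA(1)x$ is linear modulo $2$, an integral change of basis makes the form even on the span of the first $2g-1$ basis vectors. On this span the coranks are at most $3$, and there is a totally isotropic subspace of dimension $7$. By Lemma \ref{split}, there are two vectors with Gram matrix
\[\begin{pmatrix}0&1\\1&*\end{pmatrix}.\]
This matrix is invertible over $\Lambda$, and has signature zero at $t=1$. The orthogonal complement of the two vectors is projective, hence free \cite{Swan}. The form on it presents the same pairing and has signature zero at $t=1$, contradicting the minimality of $g$.
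\end{proof}

\section{Applications to pairs of torus knots}
\label{applications}

For a simple graph $G$, let $\mu$ be the largest number of edges joining the two parts of a bipartition of its vertices. Given $G$ and $k$, deciding whether $\mu\geq k$ is NP-complete \cite{GJS}. We may assume that $G$ has no isolated vertices, and that its number of edges $E$ exceeds any fixed constant. Our construction gives each edge one large partial quotient.

\begin{prop}
\label{encode}
From $G$ one can compute, in polynomial time, an odd integer $D\geq E^4$, coprime positive integers $p$ and $q$, and positive odd integers $c_1,\ldots,c_E$ with the following properties. Here $W=2D^3$, $\alpha=q/p$, and
\[f(y)=\sum_{e=1}^E\big(\|c_ey\|-\tfrac14\big).\]
\begin{enumerate}
\item[(a)] $2D$ divides $p$, \ $2Dq<p<3Dq$, \ and \ $W\sum_ec_e\leq p/D$.
\item[(b)] $\alpha$ has a continued fraction of length at most $D$ for which
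\[\Phi\big(y+\tfrac12\big)-\Phi(y)=\tfrac W2f(y)+O(D^2)\quad\text{for all }y.\]
\item[(c)] $\max_{j\in\Z}f(j/D)=(2\mu-E)/4+O(1/E)$.
\item[(d)] $\|c_e(q-1)/(2p)\|\leq1/W$ for each $e$.
\end{enumerate}
\end{prop}

\begin{proof}[\sc Proof]
Assign distinct primes $D_v$ to the vertices $v$, using the first primes greater than $E^2$, and let $D$ be their product. If the $e$th edge joins $v$ to $v'$, let $\gamma_e$ be the odd residue modulo $2D$ which is congruent to $D/D_v-D/D_{v'}$ modulo $D$.

We choose the partial quotients in order, keeping $Q_k\equiv1\bmod2D$ for odd $k$. Start with $a_1=2D+1$. For $e=1,\ldots,E$, choose $1\leq a_{2e}\leq2D$ so that $Q_{2e}\equiv\gamma_e\bmod2D$, and set $a_{2e+1}=W$. Since $2D$ divides $W$, we have $Q_{2e+1}\equiv Q_{2e-1}\equiv1$. Finally, let $\ell=2E+2$, and choose $2D<a_\ell\leq4D$ so that $2D$ divides $Q_\ell$. We set
\[p=Q_\ell,\qquad q=P_\ell,\qquad c_e=Q_{2e}.\]
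These numbers have $O(E\log D)$ digits, and the construction takes polynomial time.

For (a), note that $a_1<p/q<a_1+1$, that $\sum_ec_e\leq2c_E$, and that $p\geq2DWc_E$.

For (b), the terms of $\Phi$ with $k\notin\{2,4,\ldots,2E\}$ are each $O(D)$, while $1/(Q_{2e}\theta_{2e})=W+O(1)$. So
\[\Phi(y)=-\tfrac W2\sum_e\beta(c_ey)+O(D^2).\]
As the $c_e$ are odd, the claim follows from \eqref{identities}.

For (c), put $y_v=j/D_v\in\R/\Z$, so that $c_ej/D\equiv y_v-y_{v'}$. We use the rounding argument of Goemans and Williamson \cite{GW}. A random half-circle separates $y_v$ from $y_{v'}$ with probability $2\|y_v-y_{v'}\|$, and so $2\sum_e\|c_ej/D\|\leq\mu$. Conversely, take a maximal cut. Choose $j\equiv0\bmod D_v$ for the vertices on one side, and $j\equiv(D_v-1)/2\bmod D_v$ for those on the other. Each edge of the cut then has $2\|c_ej/D\|\geq1-E^{-2}$.

For (d), the numbers $Q_0,\ldots,Q_{2E}$ are all odd. The identity $P_kQ_{k-1}-P_{k-1}Q_k=\pm1$ then shows that $P_0,\ldots,P_{2E}$ alternate in parity, so $P_{2e}$ is even. Hence
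\[\frac{c_e(q-1)}{2p}\equiv\frac{\theta_{2e}}2-\frac{c_e}{2p}\pmod1,\]
and both $\theta_{2e}$ and $c_e/p$ lie between $0$ and $1/W$.
\end{proof}

We keep this notation for the rest of the section. The function $f$ is even, and satisfies $f(y+\frac12)=-f(y)$ and $f(0)=-E/4$. Also, $q$ is odd, and $D^2=O(W/E)$.

The signature function of $T(p,q)$ contains a large multiple of $f$. Subtracting the knot of Example 1 will force its maximum to occur where the argument of $f$ is a multiple of $1/D$.

\begin{prop}
\label{value}
Let $Z=Dq$ and $J=T(p,q)\#-T(Z-1,Z)$. Then
\[\smax(J)=\frac{Z^2-pq}2+\frac W2(2\mu-E)+O(W/E).\]
\end{prop}

\begin{proof}[\sc Proof]
Put $C=Z^2-pq$. From (a), we have
\[p<3Z,\qquad Z^2/2\leq C\leq Z^2,\qquad 2WE\leq2W\sum_ec_e\leq Z.\]
In particular, $2Wf$ is bounded by $Z$ and is $Z$-Lipschitz.

Let $x=\frac12+\xi$ be irrational. In Lemma \ref{sigformula}, we replace the range $0\leq i<px$ by $0\leq i<p/2$, at a cost of $O(1+Z|\xi|)$. Since $(p/2)\alpha\equiv\frac12\bmod1$, Lemma \ref{rotation} and (b) give
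\[\sigma_{p,q}(x)=-2pq\,x(1-x)+2Wf(qx)+O(D^2+Z|\xi|).\]
Subtracting \eqref{comb}, we obtain
\begin{equation}
\label{difference}
\sigma_J(x)=2Cx(1-x)-4Z\pi_Z(x)+2Wf(qx)+O(D^2+Z|\xi|).
\end{equation}

Write $f_{\max}=\max_jf(j/D)$. We have $2Cx(1-x)\leq C/2-Z^2\xi^2$, and half of the term $-Z^2\xi^2$ absorbs the error $O(Z|\xi|)$, up to a constant. So
\[\sigma_J(x)\leq\frac C2-\frac{Z^2\xi^2}2-4Z\pi_Z(x)+2Wf(qx)+O(D^2).\]
If $|\xi|\geq\frac14$, then $Z^2\xi^2/2\geq2Z\geq2W(f(qx)-f_{\max})$. If $|\xi|\leq\frac14$, then $qx=Zx/D$ is within $\|Zx\|$ of a multiple of $1/D$, so that
\[2W\big(f(qx)-f_{\max}\big)\leq Z\|Zx\|\leq4Z\pi_Z(x).\]
In both cases,
\[\sigma_J(x)\leq C/2+2Wf_{\max}+O(D^2).\]
This bound is attained up to $O(D^2)$. Indeed, choose $j$ with $f(j/D)=f_{\max}$ and $|j-Z/2|\leq D$, and let $x$ tend to $j/Z$ in \eqref{difference}.

It remains to rule out large negative values. Since $4Z\pi_Z(x)\leq2Cx(1-x)$, equation \eqref{difference} gives $\sigma_J(x)\geq-O(Z)$, whereas the maximum just found is at least $Z^2/4-O(Z)$. So $\smax(J)=C/2+2Wf_{\max}+O(D^2)$, and (c) completes the proof.
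\end{proof}

\begin{proof}[\sc Proof of Theorems \ref{main} and \ref{sig}]
By Propositions \ref{gap} and \ref{value}, the numbers $\dtop(T(p,q),T(Z-1,Z))$ and $\smax(J)/2$ are both equal to
\[\frac{Z^2-pq}4+\frac W4(2\mu-E)+O(W/E).\]
For large $E$, the error is less than $W/4$ in absolute value. Each of the two numbers is then at least
\[\frac{Z^2-pq}4+\frac W4(2k-1-E)\]
if and only if $\mu\geq k$. This proves that both problems are NP-hard.

To see that the signature problem is in NP, note that the signature function of $T(p,q)\#-T(r,s)$ is constant between consecutive multiples of $1/(pqrs)$. The midpoint of one of these intervals serves as a certificate. It can be checked using \eqref{floorsum}, since a sum of integer parts of a rational linear function over an interval is computed in polynomial time by the Euclidean algorithm.
\end{proof}

We now come to the correction terms. For a positive torus knot $K$ of genus $g$, let $R_K(n)$ be the number of elements less than $n$ in the semigroup generated by its two parameters, counting $0$. For $a\in\Z$, define
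\[U_K(a)=R_K(g+a)-a/2.\]
This function changes by $\pm\frac12$ at each step, and it is even because the semigroup is symmetric. We have $U_K(0)=V_0(K)$ by \cite{BN}. Each of its values can be computed in polynomial time, being again given by a sum of integer parts.

\begin{prop}[\cite{BL,Krcatovich,BCG}]
\label{convolution}
For positive torus knots $K$ and $L$,
\begin{align*}
V_0(K\#L)&=\min_{a\in\Z}\big(U_K(a)+U_L(a)\big),\\
V_0(K\#-L)&=\max_{a\in\Z}\big(U_K(a)-U_L(a)\big).
\end{align*}
\end{prop}

The first formula is the infimal convolution formula of \cite[Section 5]{BL}. The second comes from tensoring Krcatovich's reduced complex of $K$ with the complex of $-L$, as in \cite[Section 4]{Krcatovich}. It is stated in \cite[Section 3]{BCG} in terms of the increasing enumerations $\Gamma_K$ and $\Gamma_L$ of the semigroups: $V_0(K\#-L)$ is the least $m\geq0$ such that $\Gamma_K(n+m)-g(K)\geq\Gamma_L(n)-g(L)$ for all $n\geq0$. This condition is equivalent to $U_K\leq U_L+m$.\\

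\noindent{\bf Example 2.} Let $L=T(Y,Y+1)$, with $Y$ even. For $0\leq i\leq Y-1$, its semigroup meets $[iY,(i+1)Y)$ in the integers from $iY$ to $iY+i$, so $R_L(iY)=i(i+1)/2$. The local minima of $U_L$ are therefore the points $a=\rho Y$, where $\rho\in\Z+\frac12$ and $|\rho|<Y/2$, and
\begin{equation}
\label{valleys}
U_L(\rho Y)=\frac{Y^2-1}8+\frac{\rho^2}2.
\end{equation}
For any $K$, the functions $U_L\pm U_K$ do not decrease at a step where $U_L$ increases, and do not increase at a step where $U_L$ decreases. So both extrema in Proposition \ref{convolution} are attained at points $a=\rho Y$.

\begin{proof}[\sc Proof of Theorem \ref{floer}]
For any positive torus knot $L$, the monotonicity argument of Example 2 shows that the extrema in Proposition \ref{convolution} are attained with $|a|\leq g(L)$. Such an $a$ is a certificate, so both problems are in NP.

For hardness, we return to Proposition \ref{encode}. Choose integers $r_+$ and $r_-$ between $2p^2$ and $2p^2+2p$ with
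\[r_+q\equiv1,\qquad r_-q\equiv1+p\pmod{2p}.\]
Let $K_\pm=T(p,r_\pm)$, and let $L=T(Y,Y+1)$ with $Y=p/D$. By (a), $Y$ is even and greater than $2D$.

Fix a sign, and write $r=r_\pm$ and $g=g(K_\pm)$. Since $rq\equiv1\bmod p$, an integer $n$ lies in the semigroup of $K_\pm$ if and only if $n\geq pr\{n\alpha\}$. If $|n-g|\leq p^2/2$, then $(p/2-1)r\leq n<pr/2$, and the condition becomes $\{n\alpha\}<\frac12$. In this range, the increment of $U_{K_\pm}$ at $a=n-g$ is thus
\[\psi\big(n\alpha+\tfrac12\big)-\psi(n\alpha).\]
These increments have period $p$, and sum to zero over a period. So Lemma \ref{rotation} and (b) give, for $|a|\leq p^2/2$,
\[U_{K_\pm}(a)=V_0(K_\pm)+\tfrac W2\big(f(g\alpha+a\alpha)-f(g\alpha)\big)+O(D^2).\]
As $r$ is odd, $g\alpha\equiv(q-rq)/(2p)\bmod1$. This is $(q-1)/(2p)$ for $r_+$, and differs from it by $\frac12$ for $r_-$. By (d), it follows that $f(g\alpha+y)=\pm f(y)+O(E/W)$, and so
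\begin{equation}
\label{profile}
U_{K_\pm}(a)=V_0(K_\pm)\pm\tfrac W2\big(f(a\alpha)+\tfrac E4\big)+O(D^2).
\end{equation}

All of the points $a=\rho Y$ in Example 2 lie in this range, and for them $a\alpha=\rho q/D$. Since $q$ is a unit modulo $2D$ and $D$ is odd, the resulting values of $a\alpha$ modulo $1$ are exactly the numbers $\frac12+j/D$, where $f$ equals $-f(j/D)$. Each of them already occurs for some $|\rho|\leq D$. Combining Proposition \ref{convolution} with \eqref{valleys}, \eqref{profile} and (c), we find
\begin{align*}
V_0(K_+\#L)&=V_0(K_+)+\frac{Y^2-1}8+\frac W4(E-\mu)+O(W/E),\\
V_0(K_-\#-L)&=V_0(K_-)-\frac{Y^2-1}8-\frac W4(E-\mu)+O(W/E).
\end{align*}
The numbers $V_0(K_\pm)$ can be computed in polynomial time. On the right-hand sides, drop the errors and replace $\mu$ by $k-\frac12$, and call the results $N_+$ and $N_-$. For large $E$, each of the inequalities $V_0(K_+\#L)\leq\lfloor N_+\rfloor$ and $V_0(K_-\#-L)\geq\lceil N_-\rceil$ is equivalent to $\mu\geq k$.
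\end{proof}

The binary encoding is essential to these arguments. The knots above have exponentially many crossings, and \eqref{floorsum} and Proposition \ref{convolution} compute $\smax$ and $V_0$ in time polynomial in the parameters themselves. We have also not determined the complexity of the smooth cobordism distance, since we have no smooth counterpart to Proposition \ref{gap}. A first step would be to decide whether the lower bound $\nu^+(T(p,q)\#-T(r,s))$ of \cite{BCG} can be computed in polynomial time.

\begin{thebibliography}{99}

\bibitem{Baader} S. Baader, \emph{Scissor equivalence for torus links}, Bull. Lond. Math. Soc. \textbf{44} (2012).

\bibitem{BBL} S. Baader, I. Banfield and L. Lewark, \emph{Untwisting 3-strand torus knots}, Bull. Lond. Math. Soc. \textbf{52} (2020).

\bibitem{BFLL} S. Baader, P. Feller, L. Lewark and L. Liechti, \emph{On the topological 4-genus of torus knots}, Trans. Amer. Math. Soc. \textbf{370} (2018).

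\bibitem{Banfield} I. Banfield, \emph{The maximum Levine--Tristram signature of torus knots}, preprint (2022).

\bibitem{BCG} J. Bodn\'ar, D. Celoria and M. Golla, \emph{A note on cobordisms of algebraic knots}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1509.08821.

\bibitem{BF} M. Borodzik and S. Friedl, \emph{The unknotting number and classical invariants, I}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{BL} M. Borodzik and C. Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma \textbf{2} (2014).

\bibitem{BN} M. Borodzik and A. N\'emethi, \emph{Heegaard Floer homologies of $(+1)$ surgeries on torus knots}, Acta Math. Hungar. \textbf{139} (2013); arXiv:1105.5508.

\bibitem{EH} F. Eisenbrand and N. H\"ahnle, \emph{Minimizing the number of lattice points in a translated polygon}, Proc. SODA (2013); arXiv:1207.0979.

\bibitem{EE} D. Eisenbud and E. G. Evans, Jr., \emph{Generating modules efficiently: theorems from algebraic $K$-theory}, J. Algebra \textbf{27} (1973).

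\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. \textbf{56}, 2008.

\bibitem{Feller} P. Feller, \emph{Optimal cobordisms between torus knots}, Comm. Anal. Geom. \textbf{24} (2016).

\bibitem{FL} P. Feller and L. Lewark, \emph{Balanced algebraic unknotting, linking forms and surfaces in three- and four-space}, J. Differential Geom. \textbf{127} (2024).

\bibitem{FP} P. Feller and J. Park, \emph{Genus one cobordisms between torus knots}, Int. Math. Res. Not. (2021).

\bibitem{GJS} M. R. Garey, D. S. Johnson and L. Stockmeyer, \emph{Some simplified NP-complete graph problems}, Theoret. Comput. Sci. \textbf{1} (1976).

\bibitem{GW} M. X. Goemans and D. P. Williamson, \emph{Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming}, J. ACM \textbf{42} (1995).

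\bibitem{Krcatovich} D. Krcatovich, \emph{The reduced knot Floer complex}, Topology Appl. \textbf{194} (2015).

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology \textbf{32} (1993).

\bibitem{Lagarias} J. C. Lagarias, \emph{The computational complexity of simultaneous Diophantine approximation problems}, SIAM J. Comput. \textbf{14} (1985).

\bibitem{Litherland} R. A. Litherland, \emph{Signatures of iterated torus knots}, in Topology of low-dimensional manifolds, Lecture Notes in Math. \textbf{722}, Springer, 1979.

\bibitem{LVC} C. Livingston and C. A. Van Cott, \emph{The four-genus of connected sums of torus knots}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018).

\bibitem{MRST} A. de Mesmay, Y. Rieck, E. Sedgwick and M. Tancer, \emph{The unbearable hardness of unknotting}, Adv. Math. \textbf{381} (2021).

\bibitem{NP1} D. Nguyen and I. Pak, \emph{Short Presburger arithmetic is hard}, Proc. FOCS (2017).

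\bibitem{NP2} D. Nguyen and I. Pak, \emph{On the number of integer points in translated and expanded polyhedra}, Discrete Comput. Geom. \textbf{65} (2021); arXiv:1805.03685.

\bibitem{NiWu} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015).

\bibitem{Ostrowski} A. Ostrowski, \emph{Bemerkungen zur Theorie der Diophantischen Approximationen}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922).

\bibitem{Peters} T. Peters, \emph{A concordance invariant from the Floer homology of $\pm1$ surgeries}, arXiv:1003.3038.

\bibitem{Powell} M. Powell, \emph{The four-genus of a link, Levine--Tristram signatures and satellites}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem{Suresh} V. Suresh, \emph{Third Galois cohomology group of function fields of curves over number fields}, Algebra Number Theory \textbf{14} (2020).

\bibitem{Swan} R. G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. \textbf{237} (1978).

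\end{thebibliography}

\end{document}
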